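\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cox}{\hfill$\Box$\bigskip}

\begin{document}

\title{Metastates in finite-type mean-field models:\\
phase selection from one free energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iacobelli and K\"ulske determined the Aizenman--Wehr metastate of mean-field models with finitely many spin values and finitely many types of local disorder. It is carried by the pure phases, and the weight of a phase is the Gaussian probability of its stability region. We give a short, self-contained proof of this theorem. Jensen's inequality bounds the Gibbs average of the free energy functional. At leading order this bound confines the system to the minimizers, and at order $n^{-1/2}$ it selects one of them. Permutation symmetry then identifies the state. The proof needs no local analysis at the minimizers, and it shows that the assumptions that they are finite in number and have positive Hessians can both be dropped.
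\end{abstract}

\smallskip
\noindent{\bf AMS subject classification:} 82B44, 82B26, 60K35.

\medskip
\noindent{\em Keywords:} Metastates, mean-field systems, random fields, relative entropy, exchangeability.

\section{Introduction}

When several phases of a disordered system have the same free energy per site, the sample fluctuations of the disorder decide which of them a large finite system will choose. The choice changes with the volume, so the finite-volume Gibbs measures need not converge. The metastates of Aizenman and Wehr \cite{AW} and of Newman and Stein \cite{NS} describe this situation by a probability distribution on the infinite-volume states.

Most explicit computations of such distributions concern mean-field models. For the Curie--Weiss model in a random field see Amaro de Matos, Patrick and Zagrebnov \cite{APZ}, K\"ulske \cite{Ku}, and Kabluchko and L\"owe \cite{KL}. Spherical models were treated by Koskinen \cite{Ko} and by Koskinen and K\"ulske \cite{KK}. Iacobelli and K\"ulske \cite{IK} found a formula for the whole class of models with a smooth interaction and finitely many values of spin and disorder. Formentin, K\"ulske and Reichenbachs \cite{FKR} carried it over to Markov disorder, using the concentration lemmas of \cite{IK}. We know of no other proof for this class.

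Our aim is a simpler proof of the main theorem of \cite{IK}. The formula and the notions entering it are theirs, and we keep most of their notation. Beyond calculus, Jensen's inequality and the basic properties of weak convergence, the proof uses only the central limit theorem and Skorokhod's representation theorem.

\subsection{The models: finitely many spin values and disorder types}

Let $E$ and $E'$ be finite sets. We regard the set $\PP(E)$ of probability measures on $E$ as a subset of the Euclidean space $\R^E$, and write $T\PP(E)$ for the space of vectors with coordinate sum zero; likewise for $E'$. A model is specified by a twice continuously differentiable $F:\PP(E)\to\R$, a priori measures $\alpha[b]\in\PP(E)$ for $b\in E'$, and a strictly positive $\pi\in\PP(E')$. The differential $dF_\nu$ is a linear form on $T\PP(E)$, and we put $dF_\nu(a)=dF_\nu(\delta_a-\nu)$ for $a\in E$. By Taylor's formula there is a constant $C$ such that
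\begin{equation}\label{taylor}
|F(\nu')-F(\nu)-dF_\nu(\nu'-\nu)|\le C\|\nu'-\nu\|^2
\qquad\text{for all }\nu,\nu'\in\PP(E).
\end{equation}

\begin{defn}
The disorder $\eta=(\eta(i))_{i\ge1}$ has the product law $\P=\pi^{\otimes\infty}$. Given $\eta$, the Gibbs measure on $E^n$ is
\[
\mu_n[\eta](\sigma)=\frac{W(\sigma)}{Z},\qquad
W(\sigma)=e^{-nF(L_n)}\prod_{i=1}^n\alpha[\eta(i)](\sigma(i)),
\]
where $L_n=\frac1n\sum_{i=1}^n\delta_{\sigma(i)}$ and $Z=\sum_\sigma W(\sigma)$.
\end{defn}

Sorting the sites by their type, we set
\[
\Lambda_n(b)=\{i\le n:\eta(i)=b\},\qquad
\hat\pi_n(b)=\frac{|\Lambda_n(b)|}{n},\qquad
\hat L_n(b)=\frac{1}{|\Lambda_n(b)|}\sum_{i\in\Lambda_n(b)}\delta_{\sigma(i)},
\]
with $\hat L_n(b)=\alpha[b]$ if $\Lambda_n(b)$ is empty. Whenever $W(\sigma)>0$, the vector $\hat L_n$ lies in the compact convex set
\[
K=\{\hat\nu\in\PP(E)^{E'}:\ \hat\nu(b)\ll\alpha[b]\text{ for all }b\}.
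\]
For $x\in\R^{E'}$ we abbreviate $x\hat\nu=\sum_b x(b)\hat\nu(b)$, so that $L_n=\hat\pi_n\hat L_n$. The fluctuation of the disorder is
\[
X_n[\eta]=\sqrt n\,(\hat\pi_n-\pi)=\frac1{\sqrt n}\sum_{i=1}^n(\delta_{\eta(i)}-\pi).
\]
By the central limit theorem it converges in law to the centered Gaussian vector $G\in T\PP(E')$ with covariance $\pi(b)1_{b=b'}-\pi(b)\pi(b')$.

\subsection{The Aizenman--Wehr metastate}

We extend $\mu_n[\eta]$ to $E^\infty$ by independent uniform spins at the sites $i>n$. Products carry the product topology, and $\PP(E^\infty)$ carries the weak topology, in which convergence means convergence of all cylinder probabilities.

\begin{defn}
Suppose that, under $\P$, the law of the pair $(\mu_n[\eta],\eta)$ converges weakly to a measure $J$ on $\PP(E^\infty)\times(E')^\infty$. The {\em metastate} is then the conditional law $\kappa[\eta](d\mu)=J(d\mu\,|\,\eta)$.
\end{defn}

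\subsection{Main Theorem}

Let $S(q|q')=\sum_a q(a)\log\frac{q(a)}{q'(a)}$ be the relative entropy. For $p\in\PP(E')$, the free energy functional
\[
\Phi[p](\hat\nu)=F(p\hat\nu)+\sum_{b\in E'}p(b)\,S(\hat\nu(b)|\alpha[b])
\]
is continuous on $K$. Outside $K$ we have $\Phi[\pi]=+\infty$. Hence the set $M^*$ of minimizers of $\Phi[\pi]$ is a non-empty compact subset of $K$.

\begin{defn}
The {\em stability vector} of $\hat\nu\in K$ is the vector $B_{\hat\nu}\in T\PP(E')$ such that
\[
\langle x,B_{\hat\nu}\rangle=-dF_{\pi\hat\nu}(x\hat\nu)-\sum_b x(b)\,S(\hat\nu(b)|\alpha[b])
\qquad\text{for all }x\in T\PP(E').
\]
The {\em stability region} of $\hat\nu\in M^*$ is
\[
R_{\hat\nu}=\bigl\{x\in T\PP(E'):\ \langle x,B_{\hat\nu}\rangle>\langle x,B_{\hat\lambda}\rangle
\text{ for all }\hat\lambda\in M^*\setminus\{\hat\nu\}\bigr\}.
\]
\end{defn}

We have defined $B_{\hat\nu}$ on all of $K$, where it is continuous, because we shall linearize $\Phi$ in $p$ on all of $K$ at once. The entropy term is already linear in $p$, and $\|x\hat\nu\|^2\le|E'|\,\|x\|^2$. So \eqref{taylor} gives
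\begin{equation}\label{linear}
\bigl|\Phi[p](\hat\nu)-\Phi[\pi](\hat\nu)+\langle p-\pi,B_{\hat\nu}\rangle\bigr|
\le C|E'|\,\|p-\pi\|^2\qquad\text{for all }\hat\nu\in K.
\end{equation}

The pure state belonging to $\hat\nu\in M^*$ is the product measure
\[
\mu_{\hat\nu}[\eta]=\prod_{i=1}^\infty\gamma[\eta(i)](\,\cdot\,|\pi\hat\nu),
\qquad
\gamma[b](a|\nu)=\frac{e^{-dF_\nu(a)}\alpha[b](a)}{\sum_{a'}e^{-dF_\nu(a')}\alpha[b](a')}.
\]
The two non-degeneracy conditions of \cite{IK} are as follows.
\begin{itemize}
\item[1)] $M^*$ is finite, and the Hessian of $\Phi[\pi]$ is positive definite at each of its points.
\item[2)] The map $\hat\nu\mapsto B_{\hat\nu}$ is injective on $M^*$.
\end{itemize}
The next statement is \cite[Theorem 1.7]{IK}, except that we omit the assumption on the Hessian.

\begin{thm}\label{main}
Let $M^*$ be finite and assume condition 2). Then the weights $w_{\hat\nu}=\operatorname{Prob}(G\in R_{\hat\nu})$ sum to one, the metastate exists, and for $\P$-a.e.\ $\eta$
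\[
\kappa[\eta]=\sum_{\hat\nu\in M^*}w_{\hat\nu}\,\delta_{\mu_{\hat\nu}[\eta]}.
\]
\end{thm}

\noindent{\bf Comment.} The regions $R_{\hat\nu}$ are open here, and $G$ has full support in $T\PP(E')$. So $w_{\hat\nu}>0$ exactly when a hyperplane strictly separates $B_{\hat\nu}$ from the stability vectors of the other minimizers, that is, when $B_{\hat\nu}$ is a vertex of the convex hull of $\{B_{\hat\lambda}:\hat\lambda\in M^*\}$. This is the visibility criterion of \cite{IK}.
\medskip

Finiteness of $M^*$ serves only to exclude ties between minimizers. A few additional lines remove it as well.

\begin{thm}\label{general}
Assume only condition 2). Then almost surely $G\in R_{\hat\nu}$ for exactly one $\hat\nu=\hat\nu_G\in M^*$. The metastate exists, and $\kappa[\eta]$ is the law of $\mu_{\hat\nu_G}[\eta]$ at fixed $\eta$.
\end{thm}

\subsubsection{The mean-field equation}

The kernels $\gamma$ enter the proof only through the usual consistency equation. We include a derivation which does not require knowing that minimizers are interior points.

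\begin{lem}\label{mfe}
If $\hat\nu\in M^*$, then $\hat\nu(b)=\gamma[b](\,\cdot\,|\pi\hat\nu)$ for all $b\in E'$.
\end{lem}

\noindent{\bf Proof.} Put $\nu=\pi\hat\nu$ and $\hat\gamma(b)=\gamma[b](\,\cdot\,|\nu)$. For $q\ll\alpha[b]$ the definition of $\gamma$ gives
\[
dF_\nu(q-\nu)+S(q|\alpha[b])=S(q|\hat\gamma(b))+c_b,
\]
with $c_b$ independent of $q$. By \eqref{taylor} and the convexity of the entropy, as $t\downarrow0$,
\begin{align*}
0&\le\Phi[\pi]\bigl((1-t)\hat\nu+t\hat\gamma\bigr)-\Phi[\pi](\hat\nu)\\
&\le t\sum_b\pi(b)\Bigl(dF_\nu\bigl(\hat\gamma(b)-\hat\nu(b)\bigr)
+S(\hat\gamma(b)|\alpha[b])-S(\hat\nu(b)|\alpha[b])\Bigr)+O(t^2)\\
&=-t\sum_b\pi(b)\,S(\hat\nu(b)|\hat\gamma(b))+O(t^2).
\end{align*}
Thus $S(\hat\nu(b)|\hat\gamma(b))=0$ for every $b$, and $\hat\nu=\hat\gamma$.
\Cox

\subsection{An Ising example with a continuum of phases}

The following example, which is not used in the proofs, satisfies 2) but neither half of 1). Let $E=E'=\{-1,1\}$, let $\pi$ be uniform, and let $\alpha[b](a)\propto e^{hba}$ with $h>0$. Write $m=\nu(1)-\nu(-1)$ for the magnetization of $\nu$, and let $I(m)$ be the minimum of $\sum_b\pi(b)S(\hat\nu(b)|\alpha[b])$ subject to $\pi\hat\nu=\nu$. For $|m|<1$ it is attained only at
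\[
\hat\nu_m(b)(a)\propto e^{(t+hb)a},\qquad\text{where }2m=\tanh(t+h)+\tanh(t-h).
\]
The function $I$ vanishes only at $0$ and is smooth on $(-1,1)$, with $I'(m)=t$. Take $F(\nu)=-\chi(m)I(m)$, where $0\le\chi\le1$ is smooth, has compact support in $(-1,1)$, and equals $1$ exactly on an interval $[-r,r]$ with $r>0$. Then $M^*=\{\hat\nu_m:|m|\le r\}$, and on this arc
\[
B_{\hat\nu_m}(1)-B_{\hat\nu_m}(-1)=\log\frac{\cosh(t+h)}{\cosh(t-h)}
\]
is strictly increasing in $m$. By Theorem \ref{general}, the two endpoints $m=\pm r$ have weight $\frac12$ each, and all phases between them are invisible.

\subsection{Strategy of proof and relation to earlier work}

The argument of \cite{IK} compares the Gibbs weights of neighborhoods of the minimizers. For this it uses two-sided large deviation bounds, a quadratic expansion at each minimizer, and volume-dependent sets of good disorder with two cutoffs. Further lemmas decouple these sets from finitely many disorder variables. The spin marginals are then computed by a separate expansion of the Hamiltonian.

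We replace the comparison of neighborhoods by one bound on a Gibbs average (Lemma \ref{ineq}). The excess of $\Phi[\pi]$ over its minimum appears in this bound with a favorable sign, so we never need to know how fast it grows near $M^*$. This gives the selection of a minimizer in Section 2. In Section 3 the marginals follow from symmetry alone. The disorder is kept deterministic until the last step, so that no good sets are needed.

The individual tools are classical. Lemma \ref{ineq} combines the upper bound from the method of types \cite[Section 2.1.1]{DZ}, which \cite{IK} also uses, with the Gibbs variational inequality for a product trial measure. Selecting among minimizers by the next term of an expansion is the principle behind developments by $\Gamma$-convergence \cite{AB}. The comparison of sampling with and without replacement is that of Diaconis and Freedman \cite{DF}. The asymptotic independence of $X_n[\eta]$ and $\eta$, also central in \cite{IK}, is R\'enyi's mixing property \cite{Re}. Treating deterministic fields first and random fields afterwards is the scheme of \cite{Ko,KK}.

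\section{Selection on the level of the empirical spin distribution}

Neither non-degeneracy condition is used in this section. We first show that $\hat L_n$ minimizes $\Phi[\hat\pi_n]$ on average, up to an error much smaller than $n^{-1/2}$.

\begin{lem}\label{ineq}
For all $n$, all $\eta$ and all $\hat\nu\in K$,
\[
\int\Phi[\hat\pi_n](\hat L_n)\,d\mu_n[\eta]
\le\Phi[\hat\pi_n](\hat\nu)+\frac{|E||E'|\log(n+1)+C}{n}.
\]
\end{lem}

\noindent{\bf Proof.} For $\hat\lambda\in K$ let $Q_{\hat\lambda}$ be the product measure on $E^n$ under which $\sigma(i)$ has law $\hat\lambda(\eta(i))$. If $\hat L_n(\sigma)=\hat\lambda$, then
\[
n\sum_b\hat\pi_n(b)\,S(\hat\lambda(b)|\alpha[b])
=\sum_{i=1}^n\log\frac{\hat\lambda(\eta(i))(\sigma(i))}{\alpha[\eta(i)](\sigma(i))},
\]
which says that $W(\sigma)\,e^{n\Phi[\hat\pi_n](\hat\lambda)}=Q_{\hat\lambda}(\sigma)$. The sum of this quantity over all $\sigma$ with $\hat L_n(\sigma)=\hat\lambda$ is at most one. The vector $\hat L_n$ is determined by $|E||E'|$ counts between $0$ and $n$, so
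\[
Z\int e^{n\Phi[\hat\pi_n](\hat L_n)}\,d\mu_n[\eta]\le(n+1)^{|E||E'|}.
\]
By Jensen's inequality,
\begin{equation}\label{upper}
n\int\Phi[\hat\pi_n](\hat L_n)\,d\mu_n[\eta]\le|E||E'|\log(n+1)-\log Z.
\end{equation}

Now let $Q=Q_{\hat\nu}$. Under $Q$, the vector $L_n$ is an average of $n$ independent unit vectors and has mean $\hat\pi_n\hat\nu$. Hence $\int\|L_n-\hat\pi_n\hat\nu\|^2dQ\le1/n$, and integrating \eqref{taylor} gives $\int F(L_n)\,dQ\le F(\hat\pi_n\hat\nu)+C/n$. Since $Z\ge\int(W/Q)\,dQ$, Jensen's inequality yields
\begin{align*}
-\log Z\le\int\log\frac QW\,dQ
&=n\int F(L_n)\,dQ+n\sum_b\hat\pi_n(b)\,S(\hat\nu(b)|\alpha[b])\\
&\le n\,\Phi[\hat\pi_n](\hat\nu)+C.
\end{align*}
Insert this in \eqref{upper}.
\Cox

From now on we allow a different disorder configuration $\eta_n\in(E')^\infty$ for each volume $n$. The quantities $\Lambda_n$, $\hat\pi_n$ and $\hat L_n$ then refer to $\eta_n$.

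\begin{prop}\label{select}
Let $\hat\nu\in M^*$, and let $(\eta_n)$ be a deterministic sequence such that $x_n=X_n[\eta_n]$ converges to a point $x\in R_{\hat\nu}$. Then the law $\rho_n$ of $\hat L_n$ under $\mu_n[\eta_n]$ converges weakly to $\delta_{\hat\nu}$.
\end{prop}

\noindent{\bf Proof.} Apply \eqref{linear}, with $p=\hat\pi_n=\pi+x_n/\sqrt n$, to both sides of Lemma \ref{ineq}. Since $(x_n)$ is bounded, we obtain
\begin{equation}\label{key}
\int\bigl(\Phi[\pi](\hat\lambda)-\Phi[\pi](\hat\nu)\bigr)\,\rho_n(d\hat\lambda)
+\frac1{\sqrt n}\int\langle x_n,B_{\hat\nu}-B_{\hat\lambda}\rangle\,\rho_n(d\hat\lambda)
\le O\Bigl(\frac{\log n}{n}\Bigr).
\end{equation}
As $K$ is compact, it suffices to identify the limit $\rho$ of an arbitrary weakly convergent subsequence of $(\rho_n)$. Both integrals converge along such a subsequence, because $\Phi[\pi]$ and $B$ are continuous on $K$.

The first integrand is non-negative and vanishes exactly on $M^*$. Passing to the limit in \eqref{key} therefore gives $\rho(M^*)=1$.

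Next, drop the first integral from \eqref{key}, multiply by $\sqrt n$, and pass to the limit again:
\[
\int_{M^*}\langle x,B_{\hat\nu}-B_{\hat\lambda}\rangle\,\rho(d\hat\lambda)\le0.
\]
This integrand vanishes at $\hat\nu$ and is strictly positive on the rest of $M^*$, since $x\in R_{\hat\nu}$. Hence $\rho=\delta_{\hat\nu}$.
\Cox

\section{The metastate on the level of states}

The Gibbs measure is invariant under permutations of the sites which preserve their types. This lets us pass from the empirical distribution to the individual spins.

\begin{lem}\label{local}
In the situation of Proposition \ref{select}, suppose also that $\eta_n\to\eta$. Then $\mu_n[\eta_n]\to\mu_{\hat\nu}[\eta]$.
\end{lem}

\noindent{\bf Proof.} Fix $a_1,\dots,a_l\in E$. Take $n\ge l$ so large that $\eta_n$ and $\eta$ agree on the first $l$ sites. Draw $\sigma$ from $\mu_n[\eta_n]$ and, for each $i\le l$, draw a uniform site $U_i\in\Lambda_n(\eta(i))$, all independently. Let $p_n$ be the probability that $\sigma(U_i)=a_i$ for all $i\le l$.

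Conditioning on $\sigma$ and using Proposition \ref{select} and Lemma \ref{mfe}, we find
\[
p_n=\int\prod_{i=1}^l\hat\lambda(\eta(i))(a_i)\,\rho_n(d\hat\lambda)
\longrightarrow\prod_{i=1}^l\hat\nu(\eta(i))(a_i)
=\prod_{i=1}^l\gamma[\eta(i)](a_i|\pi\hat\nu).
\]
Now condition on the $U_i$ instead. If they are distinct, some type-preserving permutation sends $i$ to $U_i$ for all $i\le l$, so $(\sigma(U_i))_{i\le l}$ has the same law as $(\sigma(i))_{i\le l}$. Bounding the probability that two of the $U_i$ coincide, we get
\[
\bigl|p_n-\mu_n[\eta_n](\sigma(1)=a_1,\dots,\sigma(l)=a_l)\bigr|
\le\frac{l^2}{\min_b|\Lambda_n(b)|}.
\]
The right-hand side tends to zero because $\hat\pi_n\to\pi$ and $\pi$ is strictly positive.
\Cox

\noindent{\bf Proof of Theorem \ref{main}.} A non-zero $v\in T\PP(E')$ is a non-constant function on $E'$, so the Gaussian variable $\langle G,v\rangle$ has variance $\operatorname{Var}_\pi(v)>0$. By condition 2), the finitely many numbers $\langle G,B_{\hat\nu}\rangle$, $\hat\nu\in M^*$, are therefore almost surely distinct. Thus $G$ almost surely lies in the stability region of exactly one minimizer $\hat\nu_G$. In particular the weights sum to one.

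For fixed $l$, deleting the first $l$ summands changes $X_n[\eta]$ by $O(l/\sqrt n)$ and makes it independent of $\eta(1),\dots,\eta(l)$. So $(X_n[\eta],\eta(1),\dots,\eta(l))$ converges in law to $(G,\eta(1),\dots,\eta(l))$, with $G$ independent of $\eta$. As $l$ is arbitrary, $(X_n[\eta],\eta)$ converges in law to $(G,\eta)$ in the product topology.

Skorokhod's theorem \cite[Theorem 6.7]{Bi} states that weakly convergent laws on a Polish space, together with their limit, can be realized by almost surely convergent random variables on one probability space. It provides configurations $\eta_n$, each of law $\P$, and a copy of the independent pair $(G,\eta)$, such that almost surely
\[
X_n[\eta_n]\to G\qquad\text{and}\qquad\eta_n\to\eta.
\]
By Lemma \ref{local}, $\mu_n[\eta_n]\to\mu_{\hat\nu_G}[\eta]$ almost surely. The pair $(\mu_n[\eta_n],\eta_n)$ has the same law as $(\mu_n[\eta],\eta)$. Hence the limit $J$ exists and is the law of $(\mu_{\hat\nu_G}[\eta],\eta)$. Since $G$ and $\eta$ are independent, $\kappa[\eta]$ is the law of $\mu_{\hat\nu_G}[\eta]$ at fixed $\eta$, which is $\sum_{\hat\nu\in M^*}w_{\hat\nu}\,\delta_{\mu_{\hat\nu}[\eta]}$.
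\Cox

\noindent{\bf Proof of Theorem \ref{general}.} Only the construction of $\hat\nu_G$ has to be changed. The function $H(x)=\max_{\hat\nu\in M^*}\langle x,B_{\hat\nu}\rangle$ is Lipschitz on $T\PP(E')$, so by Rademacher's theorem it is differentiable Lebesgue-almost everywhere. The Gaussian $G$ is non-degenerate on this space, as shown above. Hence $H$ is almost surely differentiable at $G$.

If $\hat\nu$ attains the maximum at a point $x$ of differentiability, then $H-\langle\,\cdot\,,B_{\hat\nu}\rangle$ is non-negative and vanishes at $x$, so $B_{\hat\nu}=\nabla H(x)$. By condition 2) and compactness, $B$ is a homeomorphism from $M^*$ onto its image. The maximizer $\hat\nu_G=B^{-1}(\nabla H(G))$ is therefore almost surely unique, and it is measurable in $G$. The last two paragraphs of the preceding proof now show that $\kappa[\eta]$ exists and is the law of $\mu_{\hat\nu_G}[\eta]$.
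\Cox

\end{document}
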